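\documentclass[11pt]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Tricritical and Lifshitz points in nonlocal chiral quark models at arbitrary coupling and wave number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ordering of the tricritical (TCP) and Lifshitz (LP) points in nonlocal chiral quark models at the mean field level. Earlier work found, numerically and through an approximate expansion, that the TCP comes first for phenomenological parameter sets. For the covariant Gaussian form factor we prove that this is so for every value of the coupling. The reversal that the approximate expansion predicts at strong coupling does not occur. The proof needs no gradient expansion: along the second order line, up to and including the TCP, static modulations of any nonzero wave number have a strictly positive energy cost at quadratic order. The same holds for the instantaneous Gaussian form factor. We also prove the ordering, at every coupling, for all decreasing instantaneous form factors whose logarithm is concave in $\log|\vec p\,|$.
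\end{abstract}

\maketitle

Whether the chiral condensate stays uniform in dense quark matter is an open question about the QCD phase diagram. Lattice simulations cannot reach the relevant densities, so the question is studied mainly with effective models and functional methods~\cite{BC}. In the chiral limit much depends on two special points. At the tricritical point (TCP) the transition between homogeneous phases changes from second to first order. At the Lifshitz point (LP) the symmetric state starts to prefer a modulated condensate to a uniform one. In the Nambu--Jona-Lasinio (NJL) model the two points coincide, and an inhomogeneous phase covers the first order line~\cite{Nickel}. In the quark-meson model their relative position depends on the sigma mass~\cite{CBS}. The NJL predictions are also sensitive to the treatment of ultraviolet divergences~\cite{PWW,daSilva}, which makes it useful to settle the question in models whose loop integrals are finite.

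Nonlocal chiral quark models are of this kind. Carlomagno, G\'omez Dumm and Scoccola~\cite{CGS} computed their Ginzburg-Landau (GL) coefficients and found numerically that the TCP precedes the LP for phenomenological parameter sets. For a Gaussian form factor of range $\Lambda$ and coupling $G$ they also gave an approximate formula. It supports this ordering for $\bar G=G\Lambda^2<37.9$, and it changes sign at large $\bar G$. The same authors later computed phase diagrams for several parameter sets with a chiral density wave ansatz~\cite{CGS2}. The same ordering has since been found numerically in rainbow-ladder truncations of QCD~\cite{Motta}. These results concern particular parameters or rest on approximations. Moreover, a GL analysis tests only long wavelengths, and it would miss a separate minimum of the two-point function at finite wave number (see the related remark in Ref.~\cite{KP}).

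Our purpose is to remove these restrictions. We prove inequalities that involve the full Matsubara sums, do not depend on $G$ and, for Gaussian form factors, hold at all wave numbers. The decimal numbers in the proofs come from elementary functions and from $\erfc$ at stated arguments.

The model is that of Ref.~\cite{CGS}. Two massless flavors have the Euclidean action
\begin{equation}
S_E=\int d^4x\left[-i\bar\psi\,\rlap/\partial\,\psi-\frac G2\,j_aj_a\right],\qquad
j_a(x)=\int d^4z\;{\cal G}(z)\,\bar\psi\Big(x+\frac z2\Big)\Gamma_a\,\psi\Big(x-\frac z2\Big),
\end{equation}
with $\Gamma_a=(1,i\gamma_5\vec\tau)$. The form factor $g$ is the Fourier transform of ${\cal G}$. We use the mean field approximation with static fields $\phi^a=(\sigma(\vec x),\vec\pi(\vec x))$, at temperature $T>0$ and chemical potential $\mu\ge0$. Our notation is
\begin{equation}
\nu=\pi T,\quad z_n=(2n+1)\nu-i\mu,\quad p_n^2=z_n^2+\vec p^{\;2},\quad
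\langle F\rangle=8\pi^2\,T\sum_{n=-\infty}^\infty\int\!\frac{d^3p}{(2\pi)^3}\,F .
\end{equation}
No denominator below can vanish, since for $E\ge0$
\begin{equation}
|z_n^2+E^2|^2=\big[(2n+1)^2\nu^2+(E-\mu)^2\big]\big[(2n+1)^2\nu^2+(E+\mu)^2\big]\ge\nu^4 .
\label{den}
\end{equation}

The GL functional begins with $\frac12\alpha_2\phi^2+\frac14\alpha_4(\phi^2)^2+\frac14\alpha_{4b}(\nabla\phi)^2$, where~\cite{CGS}
\begin{equation}
\alpha_2=\frac1G-\frac{N_c}{\pi^2}\Big\langle\frac{g^2}{p_n^2}\Big\rangle,\quad
\alpha_4=\frac{N_c}{\pi^2}\Big\langle\frac{g^4}{p_n^4}\Big\rangle,\quad
\alpha_{4b}=\frac{N_c}{\pi^2}\Big\langle\frac{g^2}{p_n^4}\Big(1-\frac23\,\vec p^{\;2}\,\frac{\partial\log g}{\partial\vec p^{\;2}}\Big)\Big\rangle .
\label{GL}
\end{equation}
The TCP is defined by $\alpha_2=\alpha_4=0$ and the LP by $\alpha_2=\alpha_{4b}=0$. If gradients are kept to all orders, chiral and translation invariance imply that each Fourier mode contributes $\frac12\Gamma(q)|\phi^a(\vec q)|^2$ at quadratic order. From Eq.~(21) of Ref.~\cite{CGS2} one reads
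\begin{equation}
\Gamma(q)=\frac1G-\frac{N_c}{\pi^2}\Big\langle g^2\,\frac{p_n^2-q^2/4}{(p_n^2+q^2/4)^2-(\vec p\cdot\vec q\,)^2}\Big\rangle
=\alpha_2+\frac{\alpha_{4b}}2\,q^2+\dots
\label{Gamma}
\end{equation}

We can now state the main result. Take the covariant Gaussian $g=\exp(-p_n^2/\Lambda^2)$, use units with $\Lambda=1$, and let ${\cal D}$ be the domain
\begin{equation}
0\le\mu\le\mu_{\cal D}(T)=\min\Big(\frac25\,,\,\frac1{5\nu}\Big).
\end{equation}
We will prove that
\begin{eqnarray}
&&\alpha_4<0\quad\mbox{on the curve }\mu=\mu_{\cal D}(T), \label{edge}\\
&&\alpha_4\ge0\ \Longrightarrow\ \alpha_{4b}>0\ \mbox{ and }\ \Gamma(q)>\alpha_2\ \mbox{ for all }q\neq0,\quad\mbox{everywhere in }{\cal D}.\label{main}
\end{eqnarray}
Neither statement depends on $G$. Follow the line $\alpha_2=0$ from its end at $\mu=0$, where $\alpha_4>0$. By Eq.~(\ref{edge}), the line cannot leave ${\cal D}$ before it reaches a TCP. Then Eq.~(\ref{main}) shows that \emph{at any coupling there is no LP, and no instability at any nonzero wave number, before or at the first TCP}.

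The first step is to reduce the $q$ dependence to the sign of a single function,
\begin{equation}
J(M)=\Big\langle\frac{g^2}{(p_n^2+M)^2}\Big\rangle,\qquad M\ge0 .
\end{equation}
Consider one frequency $z$, real and positive for the moment. Put $\kappa=q^2/4$, $P=z^2+\vec p^{\;2}$ and $P_\pm=P+\kappa\pm\vec p\cdot\vec q$. Schwinger parameters and a Gaussian integration give
\begin{equation}
\int\!\frac{d^3p}{(2\pi)^3}\,\frac{e^{-aP}}{P_+P_-}=\int_a^\infty\! d\tau\,\frac{e^{-\tau z^2}}{(4\pi\tau)^{3/2}}\;e^{-\kappa t}\int_0^t dv\;e^{\kappa v^2/\tau},\qquad t=\tau-a .
\end{equation}
The operator $-\partial_a-\kappa$ produces the numerator $P-\kappa$. Applying it, setting $a=2$ and subtracting the result from its value at $\kappa=0$, we get
\begin{equation}
\int\!\frac{d^3p}{(2\pi)^3}\,e^{-2P}\Big[\frac1P-\frac{P-\kappa}{P_+P_-}\Big]=\int_2^\infty\! d\tau\,\frac{e^{-\tau z^2}}{(4\pi\tau)^{3/2}}\;t\,C_q(t),
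\label{mode}
\end{equation}
where $t\,C_q=1-e^{-2\kappa t/\tau}+2\kappa e^{-\kappa t}\int_0^t dv\,e^{\kappa v^2/\tau}$. Since $t/\tau=1-2/\tau$ and $t^2/\tau=t-2+4/\tau$, this can be written as
\begin{equation}
C_q(t)=2\kappa\int_0^1dy\left[\frac{e^{-2\kappa y}}{t+2}\,e^{4\kappa y/(t+2)}+e^{-2\kappa y^2}\,e^{-\kappa(1-y^2)t}\,e^{4\kappa y^2/(t+2)}\right].
\end{equation}
Expand the exponentials in powers of $1/(t+2)=\int_0^\infty dM\,e^{-2M}e^{-tM}$. All the coefficients are positive, so $C_q(t)=\int e^{-tM}d\sigma_q(M)$ for a positive measure $\sigma_q$ on $M\ge0$. Its total mass is $C_q(0)=3\kappa$.

With $e^{-tM}$ in place of $C_q$, the right side of Eq.~(\ref{mode}) is the momentum integral of $e^{-2P}/(P+M)^2$. The left side is therefore the integral of this quantity against $\sigma_q$. Both members of the resulting identity are even in $z$ and analytic for $\re z>0$, so it holds at every $z_n$. The sum over $n$ converges absolutely, uniformly in $M$, and gives
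\begin{equation}
\Gamma(q)-\alpha_2=\frac{N_c}{\pi^2}\int J(M)\,d\sigma_q(M),\qquad
\alpha_{4b}=\frac{N_c}{\pi^2}\Big[J(0)+\int_0^\infty\! dM\,e^{-2M}J(M)\Big].
\label{rep}
\end{equation}
The second formula follows from $C_q\simeq2\kappa\,[1+1/(t+2)]$ at small $q$. Thus Eq.~(\ref{main}) reduces to showing that, in ${\cal D}$, $\alpha_4\ge0$ implies $J(M)>0$ for all $M\ge0$. This is evident at $\mu=0$, so from now on $\mu>0$. We write $x=\mu/\nu$.

Next we need exact versions of the approximate formulas of Refs.~\cite{CGS,GS}. They involve two thermal functions. The first is defined by the usual frequency sum,
\begin{equation}
T\sum_n\frac1{z_n^2+E^2}=\frac{h(E)}{2E},\qquad h(E)=\frac{\sinh(E/T)}{\cosh(E/T)+c},\qquad c=\cosh\frac\mu T .
\label{h}
\end{equation}
It increases from 0 to 1, and direct differentiation shows that for $E>0$
\begin{equation}
h''(E)\ \mbox{ has the sign of }\ c-2/c-\cosh(E/T).
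\label{convex}
\end{equation}
The second is defined by $\langle e^{-\tau p_n^2}\rangle=\theta(\tau)/(2\tau^2)$. With $\rho=e^{-1/(4\tau T^2)}$, Poisson summation and the Jacobi triple product give
\begin{equation}
\theta(\tau)=\sum_{k=-\infty}^\infty(-1)^k\rho^{k^2}e^{k\mu/T}
=\prod_{k=1}^\infty(1-\rho^{2k})(1-\rho^{2k-1}e^{\mu/T})(1-\rho^{2k-1}e^{-\mu/T}).
\end{equation}
From the product we see that
\begin{equation}
0<\theta<1\ \mbox{ for }\tau<\tau_1,\qquad \theta\le0\ \mbox{ for }\tau_1\le\tau\le3\tau_1,\qquad \tau_1=\frac{\pi}{4\nu\mu}\,.
\label{signs}
\end{equation}
In ${\cal D}$ one has $\nu\mu\le1/5$, hence $\tau_1\ge5\pi/4$.

Let $j_a(M)=\langle e^{-aQ}/Q^2\rangle$ with $Q=p_n^2+M$, so that $j_2(M)=e^{-2M}J(M)$ and $j_4(0)=\pi^2\alpha_4/N_c$. We apply the identity
\[
\frac{e^{-aQ}}{Q^2}=\frac1{Q^2}-\frac aQ+\int_0^a d\tau\,(a-\tau)\,e^{-\tau Q}
\]
to the difference between $j_a$ and its vacuum value $v_a$, doing the frequency sum first. This gives
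\begin{equation}
j_a(M)=v_a(M)-Y(M)+2a\,Z(M)-\delta_a(M),
\label{exact}
\end{equation}
where, with $E=\sqrt{p^2+M}$,
\begin{align}
v_a&=\frac12\int_a^\infty\! d\tau\,\frac{\tau-a}{\tau^2}\,e^{-\tau M}, &
\delta_a&=\frac12\int_0^a\! d\tau\,\frac{a-\tau}{\tau^2}\,[1-\theta(\tau)]\,e^{-\tau M},\nonumber\\
Y&=\int_0^\infty\! dp\;\frac{1-h(E)}E, &
Z&=\int_0^\infty\! dp\;p^2\,\frac{1-h(E)}E .
\end{align}
Integrations by parts give $Z'=-Y/2$ and $Y=\int_{\sqrt M}^\infty dE\,h'(E)\arccosh(E/\sqrt M)$. As $M\to0$ the logarithms in $v_a$ and $Y$ cancel, leaving
\begin{equation}
j_a(0)=aX-L-\log2-\frac{1+\gamma+\log a}2-\delta_a(0).
\label{zero}
\end{equation}
Here $\gamma$ is Euler's constant, and $X$ and $L$ are the standard Fermi integrals
\begin{equation}
X=2Z(0)=\mu^2+\frac{\nu^2}3,\qquad
L=\int_0^\infty\! dE\,h'(E)\log E=\log2\nu+\re\Psi\Big(\frac{1+ix}2\Big),
\end{equation}
with $\Psi$ the digamma function. The approximate $\alpha_4$ of Refs.~\cite{CGS,GS} is Eq.~(\ref{zero}) without $\delta_4$. What matters here is that the omitted terms have a known sign. By Eq.~(\ref{signs}), $\delta_4(0)\ge\delta_2(0)\ge\delta_2(M)\ge0$ in ${\cal D}$. Therefore $\alpha_4\ge0$ implies
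\begin{equation}
j_2(0)\ge j_2(0)-j_4(0)\ge\frac{\log2}2-2X,\qquad
-L-\log2\ge\frac{1+\gamma+\log4}2-4X .
\label{slack}
\end{equation}

To use the second inequality we need a lower bound on $L$. One has
\[
\re\Psi\Big(\frac{1+ix}2\Big)=-\gamma-2\log2+\sum_{k\ge0}f\big(k+\tfrac12\big),\qquad f(y)=\frac{x^2}{y\,(4y^2+x^2)} .
\]
Since $f$ is convex, the terms with $k\ge1$ add up to at least $\frac12f(\frac32)+\int_{3/2}^\infty f\,dy$. With $u=x^2$ this gives
\[
L-\log\mu\ \ge\ -\gamma-\log6+H(u)+\frac u{27+3u}\,,\qquad H(u)=\frac{2u}{1+u}+\frac12\log\Big(1+\frac9u\Big).
\]
The derivative $H'$ has the sign of $(5u-3)(3-u)$. Also $H(3/5)=\frac34+\log4<2.137$ and $H(9)>2.146$. Thus $H\ge H(3/5)$ for $u\le9$. For $u\ge9$ we have $H>2$ and $u/(27+3u)\ge1/6$, so the sum again exceeds $H(3/5)$. Hence $L\ge\log\mu+\frac34-\gamma-\log\frac32$. Combined with Eq.~(\ref{slack}), this shows that in ${\cal D}$
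\begin{equation}
\alpha_4\ge0\ \Longrightarrow\ 4\mu^2+\tfrac43\nu^2-\log\mu>1.942 .
\label{nec}
\end{equation}
The function in Eq.~(\ref{nec}) is convex in $(\nu,\mu)$. It is below $1.935$ at the points $(0,0.216)$, $(0.4,0.216)$, $(0.5,0.27)$, $(0.5,0.4)$ and $(0,0.4)$, and so on the whole polygon that they span. It follows that
\begin{equation}
\alpha_4<0\quad\mbox{for}\quad\nu\le\tfrac12,\quad 0.54\,\max(\nu,\tfrac25)\le\mu\le\tfrac25 .
\label{polygon}
\end{equation}
This proves Eq.~(\ref{edge}) for $\nu\le1/2$. The rest of ${\cal D}$ splits into three regions, which we treat in order of decreasing temperature.

The first region is $\nu\ge2/5$, where the lowest Matsubara frequency dominates. Here either $\nu\le1/2$ and $x\le0.54$, or $\nu\ge1/2$ and $x\le4/5$. We have $j_4(0)=4T\sum_{n\ge0}\re A_n$ and $J(M)=4T\sum_{n\ge0}\re B_n$, with
\begin{equation}
A_n=e^{-4z_n^2}\int_0^\infty\! ds\,\frac{k_4(s)}{(s+z_n^2)^2},\qquad
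B_n=e^{-2z_n^2}\int_0^\infty\! ds\,\frac{k_2(s)}{(s+z_n^2)^2}.
\end{equation}
The weights are $k_4=\sqrt s\,e^{-4s}$ and $k_2=\sqrt{s-M}\,e^{-2(s-M)}$, the latter taken to be zero for $s<M$. The phase $\chi(s)$ of $(s+z_0^2)^{-2}$ decreases from $4\arctan x<\pi$ to 0. Thus
\[
\arg A_0=8\nu\mu+\varphi_A,\qquad \arg B_0=4\nu\mu+\varphi_B,\qquad 0\le\varphi_A,\varphi_B\le4\arctan x .
\]
Moreover $\varphi_B\le\varphi_A$. Indeed, the function $k_4\,|s+z_0^2|^{-2}\sin(\chi-\varphi_A)$ has zero integral and changes sign once, from positive to negative. Multiplying it by the nondecreasing function $k_2/k_4$ makes the integral nonpositive, so $\sin(\varphi_B-\varphi_A)\le0$.

To bound the other frequencies, project the $n=0$ integrals onto the direction of phase $2\arctan x$. For $a=2,4$ their moduli are at least $\frac{1-x^2}{1+x^2}\int ds\,k_a|s+z_0^2|^{-2}$. Since $|s+z_n^2|$ grows with $n$ by Eq.~(\ref{den}), we obtain
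\begin{equation}
\sum_{n\ge1}|A_n|\le\epsilon_4|A_0|,\qquad \sum_{n\ge1}|B_n|\le\epsilon_2|B_0|,\qquad
\epsilon_a=\frac{1+x^2}{1-x^2}\sum_{n\ge1}e^{-4an(n+1)\nu^2}.
\end{equation}
The extreme cases $(\nu,x)=(0.4,0.54)$ and $(0.5,0.8)$ give $\arcsin\epsilon_4<0.011$ and $\arcsin\epsilon_2<0.143$. Also $\arg A_0\le1.6+4\arctan0.8<4.3$. If $\alpha_4\ge0$, then $\cos\arg A_0\ge-\epsilon_4$, and therefore
\[
\arg A_0<\pi/2+0.011<1.582 .
\]
This is impossible when $\nu\mu=1/5$, which completes the proof of Eq.~(\ref{edge}). It also gives $\arg B_0<1.582-4\nu\mu$. On the other hand, $\arg B_0\le4\nu\mu+4x\le7.25\,(4\nu\mu)$. Eliminating $\nu\mu$ between these two bounds,
\begin{equation}
\arg B_0<1.582\times\frac{7.25}{8.25}<1.391<\frac\pi2-0.143 .
\end{equation}
Hence $\re B_0>\epsilon_2|B_0|$, and $J(M)>0$ for all $M$.

At lower temperatures many frequencies contribute. There we use a criterion that deduces positivity for all $M\ge M_1$ from a single value $M_1>\mu^2-\nu^2$. Define
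\[
\Phi(\tau)=\frac12\int_2^\tau d\tau'\,\frac{\tau'-2}{\tau'^2}\,\theta(\tau')\,e^{-\tau'M_1}.
\]
The proper time representation converges for such $M_1$, so $\Phi(\infty)=j_2(M_1)$. An integration by parts gives $j_2(M)=(M-M_1)\int_2^\infty d\tau\,\Phi(\tau)\,e^{-\tau(M-M_1)}$ for $M>M_1$. It is thus enough that $\Phi$ be positive. By Eq.~(\ref{signs}), $\Phi$ increases up to $\tau_1$ and then decreases up to $3\tau_1$, so only $\tau\ge3\tau_1$ has to be checked. The definition of $\theta$ gives
\[
|\theta(\tau)|\le2T\sqrt{4\pi\tau}\sum_{k=1,3,\dots}e^{-\tau(k^2\nu^2-\mu^2)} .
\]
Using this and $(\tau-2)/\tau^2\le1/\tau$, we find $|\Phi(\infty)-\Phi(\tau)|\le\Delta$ for $\tau\ge3\tau_1$, where
\begin{equation}
\Delta=\sum_{k=1,3,\dots}\frac2{\sqrt{\beta_k}}\,\erfc\sqrt{\frac{3\pi\beta_k}{4x}}\,,\qquad
\beta_k=k^2+\frac{M_1-\mu^2}{\nu^2}\,.
\end{equation}
Consequently
\begin{equation}
j_2(M_1)>\Delta\ \Longrightarrow\ J(M)>0\ \mbox{ for all }M\ge M_1 .
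\label{crit}
\end{equation}

The second region is $\nu\le2/5$, $\mu<0.216$, $x\le2/3$. Here $X<0.1$, so Eq.~(\ref{slack}) gives $j_2(0)>0.146$. We take $M_1=0$. Then $\beta_k=k^2-x^2$, and $\Delta$ increases with $x$. At $x=2/3$ its first term is $(6/\sqrt5)\erfc\sqrt{5\pi/8}<0.128$, and the others add less than $10^{-10}$. Thus Eq.~(\ref{crit}) applies, and $J(M)>0$ for all $M$.

The third region is $\mu<0.216$, $x\ge2/3$, and it extends to arbitrarily low $T$. Now $X\le7\mu^2/4$, so Eq.~(\ref{nec}) requires $7\mu^2-\log\mu>1.942$. This convex function is below $1.93$ at $\mu=0.185$ and at $\mu=0.216$. Hence $\mu<0.185$. We take $M_1=3\mu^2/2$. Then $\beta_k=k^2+x^2/2\ge\max(k^2,\sqrt2\,kx)$, and
\begin{equation}
\Delta\le\sum_{k=1,3,\dots}\frac2k\,\erfc\sqrt{\frac{3\sqrt2\,\pi k}4}<0.02 .
\label{tail}
\end{equation}
It remains to bound $j_2(M)$ for $M=r^2M_1$ with $0\le r\le1$. We write Eq.~(\ref{exact}) as
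\[
j_2=\ell+R-\delta_2,\qquad \ell=-\tfrac12\log M-Y,\qquad R=v_2+\tfrac12\log M+4Z .
\]

By Eq.~(\ref{slack}), $\ell(0)=-L-\log2>1.242$. From $\arccosh y\le\log2y$ we get $Y\le\int_{\sqrt M/2}^\infty dE\,h'(E)\log(2E/\sqrt M)$, which is equivalent to
\[
\ell(M)\ge\ell(0)-\int_0^{r\lambda\mu}dE\,\frac{h(E)}E\,,\qquad\lambda=\sqrt{3/8}\,.
\]
In this region $\xi=\mu/T\ge2\pi/3$. Then $\cosh\lambda\xi<c-2/c$, so $h$ is convex on $[0,\lambda\mu]$ by Eq.~(\ref{convex}). The last integral is therefore at most $r\,h(\lambda\mu)$. The derivative of $h(\lambda\mu)=\sinh\lambda\xi/(\cosh\lambda\xi+\cosh\xi)$ with respect to $\xi$ has the sign of
\[
\lambda+\frac{\lambda}{\cosh\lambda\xi\,\cosh\xi}-\tanh\lambda\xi\,\tanh\xi ,
\]
which is decreasing and is negative at $\xi=2\pi/3$. So $h(\lambda\mu)$ is at most its value at that point, which is less than $0.275$. We conclude that
\begin{equation}
\ell(M)\ge\ell(0)-0.275\,r>0.967 .
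\end{equation}

For $R$ we use the exponential integral $E_1(y)=-\gamma-\log y+\int_0^ydv\,(1-e^{-v})/v$. Since $(1-e^{-v})/v\ge e^{-v}$, it satisfies $E_1(y)+(1-e^{-y})/y\ge1-\gamma-\log y$. Hence
\begin{equation}
R'(M)=E_1(2M)+\frac{1-e^{-2M}}{2M}-2Y\ \ge\ 1-\gamma-\log2+2\ell(M)>1.66 .
\end{equation}
Finally, $\delta_2(M)\le\delta_2(0)$. Collecting these bounds, and using Eq.~(\ref{slack}) and $\mu<0.185$,
\begin{equation}
j_2(M)\ \ge\ j_2(0)-0.275\,r+1.66\,M\ \ge\ 0.346-0.275\,r-\mu^2\,(3.5-2.49\,r^2)\ >\ 0.03 .
\end{equation}
This proves positivity for $M\le M_1$. By Eqs.~(\ref{crit}) and (\ref{tail}) it also proves it for $M\ge M_1$. The proof of Eq.~(\ref{main}) is complete.

It is instructive to compare with the approximate formula for $\alpha_{4b}$ at the TCP, Eq.~(16) of Ref.~\cite{CGS}. In our notation it implies $\pi^2\alpha_{4b}/N_c\le0.472-3X+2.8X^2$, with $X=1/4-\pi^2/(N_c\bar G)$. For $N_c=3$ this is negative when $\bar G>57$, which would put the LP first. Equation~(\ref{main}) shows that this reversal is an artifact. It comes from dropping terms such as $\delta_a$, which are exponentially small only for $T\ll\Lambda$.

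The result extends to a neighborhood of the TCP. At the TCP the function $[\Gamma(q)-\Gamma(0)](1+q^2)/q^2$ is continuous and positive, with limits $\alpha_{4b}/2$ as $q\to0$ and $1/G$ as $q\to\infty$. It therefore has a positive minimum. In a constant background $\phi$, the scalar and pseudoscalar loops have denominators $P_\pm+\phi^2e^{-2P_\pm}$, which stay away from zero for small $\phi$ by Eq.~(\ref{den}). Their integrands are smooth and even in $q$, vanish as $q\to\infty$, and are bounded by a constant times $|g^2|(1+|p_n^2|)$. By dominated convergence, the corresponding functions are jointly continuous in $T$, $\mu$, $\phi$ and $q\in[0,\infty]$, so the positive minimum persists. Hence every homogeneous local minimum of small amplitude near the TCP is stable against modulations of all wave numbers. At an ordinary TCP, one with a positive sixth order coefficient, this includes both phases that coexist at the onset of the first order line.

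The result also carries over to the other common form of nonlocality, in which each quark leg carries a factor $\sqrt g$~\cite{BB}. The coefficients $\alpha_2$ and $\alpha_4$ are unchanged, and for the Gaussian the loop in Eq.~(\ref{Gamma}) is multiplied by $e^{-q^2/2}$. Its value at $q=0$ is $\int_0^\infty dM\,J(M)>0$, so Eq.~(\ref{main}) remains valid.

We now consider instantaneous form factors $g(p)$, with $p=|\vec p\,|$. Here a short argument covers a whole class of shapes and the entire $(T,\mu)$ plane. Let $g$ be positive and smooth, and let it decrease to zero fast enough for the integrals in Eq.~(\ref{GL}) to converge. Assume that
\begin{equation}
\eta(p)=-\,\frac{d\log g}{d\log p}\quad\mbox{is nondecreasing.}
\label{class}
\end{equation}
This holds for the Gaussian, for the Lorentzians $1/(1+p^{2n})$ with $n\ge1$, and for Woods-Saxon functions. From Eq.~(\ref{h}),
\[
w(E)\equiv T\sum_n\frac1{(z_n^2+E^2)^2}=\frac{h-Eh'}{4E^3}\,.
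\]
The numerator vanishes at $E=0$, tends to 1 at infinity and has derivative $-Eh''$. By Eq.~(\ref{convex}) there is then an $E_0\ge0$ such that $w<0$ for $0<E<E_0$ and $w>0$ for $E>E_0$. One has $E_0=0$ exactly when $c\le2$, a threshold known from the BCS theory of polarized fermions~\cite{FHS}.

We can now use the standard comparison for functions with one change of sign~\cite{Karlin}, as we did for the phases $\varphi_A$ and $\varphi_B$. In Eq.~(\ref{GL}) the integrand of $\alpha_{4b}$ is that of $\alpha_4$ times $K(p)=(1+\eta/3)/g^2$. This factor is positive, nondecreasing and unbounded. Therefore
\begin{equation}
\alpha_{4b}-K(E_0)\,\alpha_4=\frac{4N_c}{\pi^2}\int_0^\infty dp\;p^2g^4(p)\,w(p)\,\big[K(p)-K(E_0)\big]>0 .
\label{inst}
\end{equation}
Thus $\alpha_4\ge0$ implies $\alpha_{4b}>0$ for every $T>0$, $\mu$ and $G$.

For the instantaneous Gaussian this extends to all wave numbers. Multiplying Eq.~(\ref{mode}) by $e^{2z^2}$ shows that Eq.~(\ref{rep}) holds with the same measure $\sigma_q$. After the substitution $\vec p^{\;2}+M\to p^2$, the integrand of $J(M)$ is that of $\pi^2\alpha_4/N_c$ times a factor equal to $e^{2p^2+2M}\sqrt{1-M/p^2}$ for $p^2>M$ and to zero otherwise. This factor is nonnegative, nondecreasing and unbounded. The argument of Eq.~(\ref{inst}) then gives $J(M)>0$ whenever $\alpha_4\ge0$. So Eq.~(\ref{main}) holds in this case with no restriction on $T$ and $\mu$.

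To summarize, we have proved that the LP cannot precede or coincide with the TCP, at any coupling, for the covariant Gaussian form factor and for all instantaneous form factors in the class (\ref{class}). The ordering refers to the line $\alpha_2=0$. When both points exist and $T$ falls with $\mu$ along that line, the TCP has the higher temperature and the lower chemical potential, as observed in Ref.~\cite{CGS}. For both Gaussians we have also proved that $\Gamma(q)$ has its only absolute minimum at $q=0$ throughout the region $\alpha_4\ge0$ connected to the temperature axis. The symmetric phase therefore has no moat regime~\cite{PR} there.

Some questions remain open. Our stability statements concern small perturbations, so they do not exclude a discontinuous transition to a state of large amplitude. For covariant Lorentzian form factors the evidence is still the numerical one of Ref.~\cite{CGS}, and for non-Gaussian instantaneous ones we have controlled only the leading gradient term. It would also be interesting to know how strong a vector interaction or a Polyakov loop coupling can be before the ordering is lost.

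\begin{thebibliography}{99}
\bibitem{BC} M.~Buballa and S.~Carignano, Prog.\ Part.\ Nucl.\ Phys.\ {\bf 81}, 39 (2015).
\bibitem{Nickel} D.~Nickel, Phys.\ Rev.\ Lett.\ {\bf 103}, 072301 (2009); Phys.\ Rev.\ D {\bf 80}, 074025 (2009).
\bibitem{CBS} S.~Carignano, M.~Buballa and B.-J.~Schaefer, Phys.\ Rev.\ D {\bf 90}, 014033 (2014).
\bibitem{PWW} L.~Pannullo, M.~Wagner and M.~Winstel, Phys.\ Rev.\ D {\bf 110}, 076006 (2024).
\bibitem{daSilva} A.~G.~da Silva, R.~L.~S.~Farias, T.~Motta and W.~R.~Tavares, arXiv:2608.25857.
\bibitem{CGS} J.~P.~Carlomagno, D.~G\'omez Dumm and N.~N.~Scoccola, Phys.\ Lett.\ B {\bf 745}, 1 (2015), arXiv:1411.0909.
\bibitem{CGS2} J.~P.~Carlomagno, D.~G\'omez Dumm and N.~N.~Scoccola, arXiv:1507.01560.
\bibitem{Motta} T.~F.~Motta, J.~Bernhardt, M.~Buballa and C.~S.~Fischer, Phys.\ Rev.\ D {\bf 110}, 074014 (2024); Phys.\ Rev.\ D {\bf 111}, 074030 (2025).
\bibitem{KP} A.~Koenigstein and L.~Pannullo, arXiv:2312.04904.
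\bibitem{GS} D.~G\'omez Dumm and N.~N.~Scoccola, Phys.\ Rev.\ C {\bf 72}, 014909 (2005).
\bibitem{BB} R.~D.~Bowler and M.~C.~Birse, Nucl.\ Phys.\ A {\bf 582}, 655 (1995).
\bibitem{FHS} A.~Freiji, C.~Hainzl and R.~Seiringer, arXiv:1107.0405.
\bibitem{Karlin} S.~Karlin, {\it Total Positivity} (Stanford University Press, Stanford, 1968).
\bibitem{PR} R.~D.~Pisarski and F.~Rennecke, Phys.\ Rev.\ Lett.\ {\bf 127}, 152302 (2021).
\end{thebibliography}

\end{document}
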